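\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\rc}{cr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Merging boxes and linearization coefficients]{Merging boxes and the combinatorics of linearization coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorem of Ismail, Kasraoui and Zeng that characterizes linearization coefficients by a difference system, and of the formulas that express the $q$-Hermite, $q$-Charlier and $q$-Laguerre coefficients through crossings of inhomogeneous matchings, partitions and derangements. Each formula comes from merging a box with a single point next to it. The proofs need no involution, no formula for the moments and no symmetry lemma.
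\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\{p_n(x)\}$ be orthogonal polynomials with $p_0=1$, and let $\LL$ be their linear functional, which is determined by $\LL(p_n)=\delta_{n,0}$. It has been known since the 1970's that the linearization coefficients
\begin{equation}\label{eq:lin}
\LL(p_{n_1}p_{n_2}\cdots p_{n_m})
\end{equation}
often count configurations on $m$ boxes of sizes $n_1,\dots,n_m$ in which no two points of one box are joined. Even and Gillis \cite{EG} found derangements in the Laguerre case. Azor, Gillis and Victor \cite{AGV} and Godsil \cite{God} found perfect matchings in the Hermite case. The other orthogonal Sheffer polynomials were treated in \cite{AI,FZ,Z90,Z92,KZ}.

The $q$-analogues, where $q$ counts crossings, have been harder. Ismail, Stanton and Viennot \cite{ISV} proved the $q$-Hermite formula with a sign-reversing involution, and Effros and Popa \cite{EP} obtained it on the $q$-Fock space. Anshelevich \cite{Ans} proved the $q$-Charlier formula with stochastic measures, and Kim, Stanton and Zeng \cite{KiSZ} found an involution for it. The $q$-Laguerre formula is due to Kasraoui, Stanton and Zeng \cite{KaSZ}, and an involution for it was constructed by Hwang, Kim, Oh and Yu \cite{HKOY}.

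Ismail, Kasraoui and Zeng \cite{IKZ} gave a common approach. They characterize \eqref{eq:lin} as the unique solution of a boundary value problem \cite[Theorem 2.3]{IKZ}. From this they deduce an elementary proof of the Ismail--Stanton--Viennot formula, and also the other two $q$-formulas \cite[Theorems 7.2, 8.3 and 8.7]{IKZ}. (Our numbering follows the arXiv version.) We reprove these four theorems, with all their parameters, as Theorems \ref{thm:system}, \ref{thm:hermite}, \ref{thm:charlier} and \ref{thm:laguerre}.

In the $q$-Charlier and $q$-Laguerre cases, the recursive proofs in \cite{IKZ,KaSZ} establish a recurrence for the \emph{first} box only, where no arcs arrive from the left. They must then show that the crossing polynomial is symmetric in $n_1,\dots,n_m$. This is most of the work: it takes Section 11 of \cite{IKZ} and Sections 5 and 6 of \cite{KaSZ}. We prove the recurrence at an arbitrary box. To do so we write the arc ends of a box as a word in $q$-commuting letters. Removing an arc is then a $q$-derivative, and the recurrence reduces to an identity of the form $A(BA)=(AB)A$. A lemma of a few lines turns the recurrence into the linearization formula, and the symmetry is a corollary.

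The recurrences themselves are those of \cite{KaSZ,IKZ}. The two rules for words in Section~\ref{sec:words} are combinatorial forms of known properties of $q$-Wick products \cite{BKS,EP}. In the $q$-Hermite case our gain is therefore modest: one count and Lemma~\ref{lem:merge} replace the difference system and its boundary value problem. What appears to be new is the computation in Section~\ref{sec:CL}, which replaces the symmetry bijections, the involutions and the stochastic limits.

Section~\ref{sec:diff} contains the general results, and Section~\ref{sec:H} the $q$-Hermite formula. Section~\ref{sec:words} sets up the calculus of words, which Section~\ref{sec:CL} applies to the $q$-Charlier and $q$-Laguerre polynomials. Section~\ref{sec:classical} obtains the Laguerre, Meixner and Meixner--Pollaczek formulas in the same way. We write $[n]_q=1+q+\dots+q^{n-1}$. Every polynomial sequence starts with $p_{-1}=0$ and $p_0=1$, and $\LL$ always denotes the functional of the sequence under discussion.

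\section{Difference equations and linearization coefficients}\label{sec:diff}

Let
\[
p_{n+1}(x)=(A_nx+B_n)p_n(x)-C_np_{n-1}(x),\qquad A_n\ne0,
\]
and fix nonzero scalars $\lambda_1,\dots,\lambda_m$. Write $\n=(n_1,\dots,n_m)$, and let $\e_j$ be the $j$th unit vector. For a function $z$ on $m$-tuples of nonnegative integers put
\[
D_jz(\n)=\frac{z(\n+\e_j)-B_{n_j}z(\n)+C_{n_j}z(\n-\e_j)}{\lambda_jA_{n_j}},
\]
where the last term is omitted if $n_j=0$. The difference system of \cite{IKZ} is
\begin{equation}\label{eq:system}
D_1z=D_2z=\dots=D_mz.
\end{equation}

\begin{thm}\label{thm:system}
The solutions of \eqref{eq:system} are exactly the functions
\[
z(\n)=\nu\Bigl(\prod_{j=1}^mp_{n_j}(\lambda_jx)\Bigr),
\]
where $\nu$ is a linear functional on polynomials. If $\lambda_m=1$, exactly one solution satisfies $z(0,\dots,0,n)=\delta_{n,0}$ for all $n$, namely the one with $\nu=\LL$.
\end{thm}

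\begin{proof}
The products $P_{\n}=\prod_jp_{n_j}(\lambda_jx_j)$ form a basis of the polynomials in $x_1,\dots,x_m$. So any $z$ defines a linear functional $Z$ by $Z(P_{\n})=z(\n)$. The three-term recurrence gives $D_jz(\n)=Z(x_jP_{\n})$. Thus \eqref{eq:system} says that $Z$ vanishes on the ideal generated by the differences $x_j-x_k$. This ideal is the kernel of the map $f\mapsto f(x,\dots,x)$, so \eqref{eq:system} holds if and only if $Z(f)=\nu(f(x,\dots,x))$ for some $\nu$. When $\lambda_m=1$, the boundary condition reads $\nu(p_n)=\delta_{n,0}$.
\end{proof}

\begin{rem}
This contains Theorems 2.1--2.3 of \cite{IKZ}. The boundary conditions there are $z(\mathbf 0)=1$, $z(\n)=0$ for $n_1+\dots+n_{m-1}<n_m$, and, for $j<m$,
\[
z(\e_j)=B_0(1-\lambda_j),\qquad z(\e_j+\e_m)=\lambda_jC_1A_0/A_1 .
\]
They include ours. The solution with $\nu=\LL$ satisfies them all, by orthogonality and the identities $p_1(\lambda x)=\lambda p_1(x)+B_0(1-\lambda)$ and $\LL(p_1^2)=C_1A_0/A_1$.
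\end{rem}

For the applications it is quicker to let the number of boxes vary. Take the $p_n$ monic, with coefficients in any commutative ring, and write their recurrence as
\begin{equation}\label{eq:p1}
p_np_1=p_{n+1}+\xi_np_n+\eta_np_{n-1}\qquad(n\ge1).
\end{equation}

\begin{lem}\label{lem:merge}
Let $F$ be a function on finite sequences of nonnegative integers such that
\begin{enumerate}
\item[(i)] deleting a zero entry does not change $F$;
\item[(ii)] on sequences of length one, $F(n)=\delta_{n,0}$;
\item[(iii)] for $n\ge1$, and with the other entries arbitrary but fixed,
\[
F(\dots,n,1,\dots)=F(\dots,n+1,\dots)+\xi_nF(\dots,n,\dots)+\eta_nF(\dots,n-1,\dots).
\]
\end{enumerate}
Then $F(\n)=\LL(p_{n_1}\cdots p_{n_m})$ for all $\n$.
\end{lem}

\begin{proof}
Define a linear functional by $\Lambda(p_1^k)=F(1,\dots,1)$, with $k\ge 0$ ones, and put $G(\n)=\Lambda(p_{n_1}\cdots p_{n_m})$. By (i), $F=G$ on sequences of zeros and ones. Both functions satisfy (iii), which expresses the value at a sequence with an entry $n+1\ge2$ through values at sequences with a smaller sum of squares. Hence $F=G$ by induction. Now (ii) says that $\Lambda(p_n)=\delta_{n,0}$, so $\Lambda=\LL$.
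\end{proof}

This should be compared with \cite[Section 4]{KaSZ} and \cite[Theorem 2.6]{IKZ}, where the symmetry of $F$ and the values $\LL(p_1^k)$ are required as input.

\section{Linearization coefficients of $q$-Hermite polynomials}\label{sec:H}

\subsection{Boxes, arcs and crossings}
Given $\n$, cut $\{1,\dots,N\}$, where $N=n_1+\dots+n_m$, into consecutive intervals of sizes $n_1,\dots,n_m$, called \emph{boxes}. The \emph{arcs} of a set partition join successive elements of a block. Two arcs $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$, and $\rc(\pi)$ is the number of crossing pairs of $\pi$. We use three families of \emph{inhomogeneous} objects:
\begin{itemize}
\item $\PP(\n)$, the partitions with no singleton and with no two elements of one block in the same box;
\item $\K(\n)$, the perfect matchings in $\PP(\n)$;
\item $\D(\n)$, the permutations $\sigma$ such that $i$ and $\sigma(i)$ are never in the same box.
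\end{itemize}
An empty box imposes no condition, and a single nonempty box carries no inhomogeneous object. So every generating function below satisfies (i) and (ii) of Lemma~\ref{lem:merge}, and only (iii) has to be proved.

\subsection{Inhomogeneous matchings}
The monic $q$-Hermite polynomials are given by
\[
\tilde H_{n+1}=x\tilde H_n-[n]_q\tilde H_{n-1}.
\]
Put $K(\n)=\sum_{M\in\K(\n)}q^{\rc(M)}$.

\begin{lem}\label{lem:hermite}
For $n\ge1$,
\[
K(\dots,n,1,\dots)=K(\dots,n+1,\dots)+[n]_q\,K(\dots,n-1,\dots).
\]
\end{lem}

\begin{proof}
Let $S$ be the box of size $n$ and $v$ the point after it. The matchings in which $v$ is not joined to $S$ are those in which $S\cup\{v\}$ is a single box. Otherwise the arc at $v$ passes over exactly $k$ points of $S$, for some $0\le k<n$. Their partners lie outside $S\cup\{v\}$, so this arc crosses exactly $k$ others. For each $k$, deleting the arc and its ends is a bijection onto $\K(\dots,n-1,\dots)$.
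\end{proof}

\begin{thm}\label{thm:hermite}
For all $\n$ we have $K(\n)=\LL(\tilde H_{n_1}\cdots\tilde H_{n_m})$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:merge} with $\xi_n=0$ and $\eta_n=[n]_q$.
\end{proof}

This is the theorem of Ismail, Stanton and Viennot \cite{ISV}. For $-1<q<1$, the orthogonality relation \cite[\S14.26]{KLS} identifies $\LL$ with an integral, and the theorem takes its usual form
\[
K(\n)=\frac{(q;q)_\infty}{2\pi}\int_0^\pi\prod_{j=1}^m\tilde H_{n_j}\Bigl(\frac{2\cos\varphi}{\sqrt{1-q}}\Bigr)\,\bigl|(e^{2i\varphi};q)_\infty\bigr|^2\,d\varphi .
\]
The theorems below become integral formulas in the same way whenever the polynomials have an orthogonality measure.

\section{Boxes of letters}\label{sec:words}

Take finitely many colours, and for each colour two letters, an \emph{opener} $u$ and a \emph{closer} $d$. Write words $w_1,\dots,w_m$ side by side and regard each as a box. Define
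\[
\langle w_1|w_2|\cdots|w_m\rangle=\sum_M q^{\rc(M)}.
\]
Here $M$ runs over the perfect matchings of the letters in which every arc joins an opener to a closer of the same colour in a \emph{later box}, and $\rc(M)$ counts the crossing pairs of arcs \emph{of the same colour}. Extend the bracket linearly in each box. An empty box, that is, the word $1$, may be deleted.

\begin{lem}\label{lem:exchange}
Inside a box we may use the relations
\begin{equation}\label{eq:rel}
ud=q\,du\ \text{ for each colour},\qquad\text{letters of different colours commute}.
\end{equation}
\end{lem}

\begin{proof}
Swap two adjacent letters of a box, each keeping its arc. This is a bijection on matchings, and it can only change whether those two arcs cross. That is irrelevant if their colours differ. For $u$ and $d$ of one colour, the arc of $d$ comes from an earlier box and the arc of $u$ goes to a later one. These arcs cross in the order $ud$ and do not cross in the order $du$.
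\end{proof}

From now on the content of a box is an element of the algebra $\A$ generated by the letters subject to \eqref{eq:rel}. If $E$ and $E'$ are linear combinations of strings of boxes, we write $E\equiv E'$ when $\langle\cdots|E|\cdots\rangle=\langle\cdots|E'|\cdots\rangle$ for every choice of the surrounding boxes. Such a relation persists when the same boxes are attached to both sides. In formulas, products are formed first, then bars, then sums.

Fix a colour, with letters $u$ and $d$. Let $\theta$ be the algebra endomorphism that multiplies $u$ and $d$ by $q$ and fixes the other letters. For a word $w$ put
\[
\partial w=\sum_{w=w'uw''}w'\,\theta(w''),
\]
where the sum is over the occurrences of $u$. Then
\begin{equation}\label{eq:leibniz}
\partial(fg)=f\,\partial g+(\partial f)\,\theta(g).
\end{equation}
Both maps are well defined on $\A$. Indeed, $\theta$ multiplies each relation by a power of $q$, and $\partial$ annihilates each relation: $\partial(ud-q\,du)=qd-qd=0$, and $\partial(u\ell-\ell u)=\ell-\ell=0$ for a letter $\ell$ of another colour.

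\begin{lem}\label{lem:wick}
For $f\in\A$ we have $\ f|u\equiv fu\ $ and $\ f|d\equiv fd+\partial f$.
\end{lem}

\begin{proof}
Let $f$ be a word $w$. The matchings in which the new letter is not joined to $w$ are those in which it belongs to the box of $w$. For $u$ there are no others. Suppose that $d$ is joined to the displayed $u$ in $w=w'uw''$. This arc passes over the letters of $w''$, whose partners all lie outside $wd$. So it crosses one arc of its own colour for each letter of that colour in $w''$, and no others. Deleting it gives the term $w'\theta(w'')$.
\end{proof}

\begin{lem}\label{lem:power}
If $(\partial f)\,\theta(f)=qf\,\partial f$, then $\partial(f^n)=[n]_q\,f^{n-1}\partial f$.
\end{lem}

\begin{proof}
By \eqref{eq:leibniz}, $\partial(f^n)=\sum_{k=0}^{n-1}f^{n-1-k}(\partial f)\,\theta(f)^k$. By hypothesis the $k$th term equals $q^kf^{n-1}\partial f$.
\end{proof}

\begin{rem}
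The transposition in Lemma~\ref{lem:exchange} is used by Effros and Popa \cite[Section~3]{EP}. Lemma~\ref{lem:wick} corresponds to the recursion for $q$-Wick products of Bo\.zejko, K\"ummerer and Speicher \cite[proof of Proposition 2.7]{BKS}.
\end{rem}

\section{Linearization coefficients of $q$-Charlier and $q$-Laguerre polynomials}\label{sec:CL}

\subsection{Inhomogeneous partitions}
The $q$-Charlier polynomials $C_n=C_n(x|q)$ are given by
\[
C_{n+1}=(x-c-b[n]_q)\,C_n-a[n]_q\,C_{n-1}.
\]
Let $\bl(\pi)$ be the number of blocks of a partition $\pi$. Let $\tr(\pi)$ be the number of \emph{transients}, the elements that are neither least nor greatest in their block. Put
\[
\F(\n)=\sum_{\pi\in\PP(\n)}a^{\bl(\pi)}b^{\tr(\pi)}q^{\rc(\pi)}.
\]
We use one colour, and the element
\[
V=au+d+b\,du .
\]
In a partition without singletons, replace each least element of a block by $au$, each greatest element by $d$, and each transient by $b\,du$. The arcs then match each $u$ with a $d$ at a later point, and every such matching comes from exactly one partition. The two arcs at a transient do not cross, because $d$ precedes $u$, so the number of crossings is unchanged. Since boxes are intervals, the partition is inhomogeneous exactly when no arc stays inside a box. Therefore
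\begin{equation}\label{eq:Fword}
\F(\n)=\langle V^{n_1}|\cdots|V^{n_m}\rangle .
\end{equation}

\begin{lem}\label{lem:charlier}
For $n\ge1$,
\[
V^n|V\equiv V^{n+1}+b[n]_q\,V^n+a[n]_q\,V^{n-1}.
\]
\end{lem}

\begin{proof}
We have $\partial V=a+bd$ and, by \eqref{eq:rel}, $\theta(V)=q(au+d+b\,ud)$. Moreover
\begin{equation}\label{eq:key}
(a+bd)(au+d+b\,ud)=V(a+bd),
\end{equation}
since both sides expand to $a^2u+ad+ab(ud+du)+bd^2+b^2dud$. So Lemma~\ref{lem:power} gives
\[
\partial(V^n)=[n]_qV^{n-1}(a+bd).
\]
By Lemma~\ref{lem:wick}, $f|du\equiv f|d|u\equiv fdu+(\partial f)u$, and hence $f|V\equiv fV+(\partial f)(1+bu)$. Take $f=V^n$ and use $(a+bd)(1+bu)=a+bV$.
\end{proof}

\begin{thm}\label{thm:charlier}
For all $\n$ we have $\F(\n)=\LL(C_{n_1}\cdots C_{n_m})$.
\end{thm}

\begin{proof}
Since $C_1=x-c$, relation \eqref{eq:p1} holds with $\xi_n=b[n]_q$ and $\eta_n=a[n]_q$. By \eqref{eq:Fword}, Lemma~\ref{lem:charlier} is condition (iii) of Lemma~\ref{lem:merge}.
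\end{proof}

This is Anshelevich's theorem \cite{Ans}. His Proposition 5.5 is an analogue of Lemma~\ref{lem:charlier} for the stochastic measures of the $q$-Poisson process, proved by an $L^2$ computation.

\begin{rem}
With $A=a+bd$ and $B=1+bu$ we have $AB=a+bV$ and $BA=a+b(au+d+b\,ud)$. So \eqref{eq:key} is the identity $A(BA)=(AB)A$. The same identity does the work in the next subsection.
\end{rem}

\subsection{Inhomogeneous derangements}
The $q$-Laguerre polynomials $L_n=L_n(x|q)$ are given by
\[
L_{n+1}=(x-y[n+1]_q-[n]_q)\,L_n-y[n]_q^2\,L_{n-1}.
\]
For a permutation $\sigma$, let $\exc(\sigma)=\#\{i:\sigma(i)>i\}$. Following Corteel \cite{Cor}, let $\rc(\sigma)$ be the number of pairs $(i,j)$ such that
\begin{equation}\label{eq:cr}
i<j\le\sigma(i)<\sigma(j)\qquad\text{or}\qquad\sigma(i)<\sigma(j)<i<j .
\end{equation}
Put
\[
I(\n)=\sum_{\sigma\in\D(\n)}y^{\exc(\sigma)}q^{\rc(\sigma)}.
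\]
We use two colours, with letters $u,d$ and $\bar u,\bar d$ and maps $\theta,\partial$ and $\bar\theta,\bar\partial$. Set
\[
s=yu+\bar d,\qquad t=d+\bar u,\qquad W=st .
\]
Split each point $i$ into a \emph{source} at position $2i-1$ and a \emph{target} at position $2i$. For $\sigma\in\D(\n)$, join the source of $i$ to the target of $\sigma(i)$. Label the source and target by $yu$ and $d$ if $\sigma(i)>i$, and by $\bar d$ and $\bar u$ if $\sigma(i)<i$. Thus sources carry terms of $s$ and targets carry terms of $t$. Conversely, every matching counted by $\langle W^{n_1}|\cdots|W^{n_m}\rangle$ joins sources to targets in other boxes, so it comes from exactly one $\sigma\in\D(\n)$.

For $i<j$, the arcs with sources $i$ and $j$ form a crossing of the first colour when $2j-1<2\sigma(i)<2\sigma(j)$. They form a crossing of the second colour when $2\sigma(i)<2\sigma(j)<2i-1$. These are the two cases of \eqref{eq:cr}. Therefore
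\begin{equation}\label{eq:Iword}
I(\n)=\langle W^{n_1}|\cdots|W^{n_m}\rangle .
\end{equation}

\begin{lem}\label{lem:laguerre}
For $n\ge1$,
\[
W^n|W\equiv W^{n+1}+\bigl(y[n+1]_q+[n]_q-y\bigr)W^n+y[n]_q^2\,W^{n-1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:rel},
\[
st=qy\,du+y\,u\bar u+d\bar d+\bar d\bar u,\qquad
ts=y\,du+y\,u\bar u+d\bar d+q\,\bar d\bar u .
\]
The map $\theta$ multiplies these four monomials by $q^2,q,q,1$, and $\bar\theta$ multiplies them by $1,q,q,q^2$. Hence
\[
\bar\theta(st)=q\,ts,\qquad\theta(ts)=q\,st .
\]
Also $\bar\partial(st)=s$ and $\partial(ts)=yt$. Since $s(ts)=(st)s$ and $t(st)=(ts)t$, Lemma~\ref{lem:power} applies to $st$ with $\bar\partial$ and to $ts$ with $\partial$. Together with \eqref{eq:leibniz} it gives
\begin{align*}
\bar\partial(W^n)&=[n]_q\,W^{n-1}s,\\
\partial(W^ns)=\partial\bigl(s(ts)^n\bigr)&=y[n]_q\,s(ts)^{n-1}t+y\,(q\,st)^n=y[n+1]_q\,W^n .
\end{align*}
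The last formula also holds for $n=0$, as $\partial s=y$. By Lemma~\ref{lem:wick}, $f|s\equiv fs+\bar\partial f$ and $f|t\equiv ft+\partial f$. Thus
\begin{align}
W^n|s&\equiv W^ns+[n]_q\,W^{n-1}s &&(n\ge1),\label{eq:half1}\\
W^ns|t&\equiv W^{n+1}+y[n+1]_q\,W^n &&(n\ge0).\label{eq:half2}
\end{align}
Attach the box $t$ to \eqref{eq:half1}, and use \eqref{eq:half2} for $n$ and for $n-1$:
\[
W^n|s|t\equiv W^{n+1}+y[n+1]_q\,W^n+[n]_q\bigl(W^n+y[n]_q\,W^{n-1}\bigr).
\]
Finally $s|t\equiv W+y$ by \eqref{eq:half2} with $n=0$, so $W^n|W\equiv W^n|s|t-yW^n$.
\end{proof}

\begin{thm}\label{thm:laguerre}
For all $\n$ we have $I(\n)=\LL(L_{n_1}\cdots L_{n_m})$.
\end{thm}

\begin{proof}
Since $L_1=x-y$, relation \eqref{eq:p1} holds with $\xi_n=y[n+1]_q+[n]_q-y$ and $\eta_n=y[n]_q^2$. By \eqref{eq:Iword}, Lemma~\ref{lem:laguerre} is condition (iii) of Lemma~\ref{lem:merge}.
\end{proof}

This is the theorem of Kasraoui, Stanton and Zeng \cite{KaSZ}. Theorems \ref{thm:charlier} and \ref{thm:laguerre} immediately give the statements that the proofs in \cite{IKZ,KaSZ} had to establish first.

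\begin{cor}
The polynomials $\F(\n)$ and $I(\n)$ are symmetric in $n_1,\dots,n_m$.
\end{cor}

\begin{rem}
Splitting each point in two is a known device for the moments; see \cite{dMV} and the pignose diagrams of \cite{CJK}. The passage through the two half-steps \eqref{eq:half1} and \eqref{eq:half2} is the classical factorization of a three-term recurrence. It also occurs in the combinatorial model for the polynomials $L_n$ in \cite[Section 2]{HKOY}.
\end{rem}

\section{Linearization coefficients of Laguerre, Meixner and Meixner--Pollaczek polynomials}\label{sec:classical}

At $q=1$ the same computation can also count cycles. Define
\[
R_{n+1}=\bigl(x-(\rho+\tau)n\bigr)R_n-\rho\tau\,n(\beta+n-1)\,R_{n-1}.
\]
Up to normalization and an affine change of variable, these are the Laguerre polynomials for $\rho=\tau=1$ and $\beta=\alpha+1$, the Meixner polynomials for $\rho=1/c$ and $\tau=1$, and the Meixner--Pollaczek polynomials for $\rho,\tau=\delta\mp\sqrt{-1}$. Let $\drop(\sigma)=\#\{i:\sigma(i)<i\}$, and let $\cyc(\sigma)$ be the number of cycles of $\sigma$.

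\begin{thm}\label{thm:classical}
For all $\n$,
\[
\sum_{\sigma\in\D(\n)}\rho^{\exc(\sigma)}\tau^{\drop(\sigma)}\beta^{\cyc(\sigma)}=\LL(R_{n_1}\cdots R_{n_m}).
\]
\end{thm}

\begin{proof}
Both sides are polynomials in $\beta$, so let $\beta$ be a positive integer. Take $q=1$ and $2\beta$ colours, and set
\[
s_i=\rho u_i+\tau\bar d_i,\qquad t_i=d_i+\bar u_i,\qquad U=\sum_{i=1}^\beta s_it_i .
\]
As in \eqref{eq:Iword}, a term of $\langle U^{n_1}|\cdots|U^{n_m}\rangle$ is a permutation in $\D(\n)$, now with an index $i$ at each point that is constant along cycles. So this bracket equals the left side. At $q=1$ the algebra $\A$ is commutative and each $\partial$ is a partial derivative. Lemma~\ref{lem:wick} therefore gives
\[
U^n|s_i\equiv U^ns_i+\tau n\,U^{n-1}s_i,\qquad
\sum_iU^ns_i|t_i\equiv U^{n+1}+\rho(\beta+n)\,U^n .
\]
In particular $\sum_is_i|t_i\equiv U+\rho\beta$. Hence, for $n\ge 1$,
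\[
U^n|U\equiv\sum_iU^n|s_i|t_i-\rho\beta\,U^n\equiv U^{n+1}+(\rho+\tau)n\,U^n+\rho\tau\,n(\beta+n-1)\,U^{n-1},
\]
and Lemma~\ref{lem:merge} applies.
\end{proof}

The three specializations are due to Foata and Zeilberger \cite{FZ} and to Zeng \cite{Z90,Z92}; a common generalization is in \cite{KZ}.

\end{document}
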